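\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathsf{F}}
\newcommand{\Pa}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\first}{\mathit{first}}
\newcommand{\last}{\mathit{last}}
\newcommand{\Low}{\ensuremath{\mathit{MITL}[\F_\infty,\Pa_\infty]}}
\newcommand{\Bnd}{\ensuremath{\mathit{Bounded\ MITL}[\F_b,\Pa_b]}}
\newcommand{\po}{\ensuremath{\mathit{po2DTA}}}

\begin{document}
\title{Lower-Bound and Bounded Unary Fragments of Metric Interval Temporal Logic: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Pandya and Shah proved that unary MITL with lower-bound constraints defines the same languages as partially ordered two-way deterministic timed automata, and that its satisfiability problem is NP-complete. They also proved that unary MITL with bounded intervals is NEXPTIME-complete, yet strictly less expressive. We give a short, self-contained proof of these results. A lower-bound modality depends on a single position of the word. This identifies modalities with clock tests, and it yields small models by deletion. One further equivalence rewrites bounded modalities as lower-bound ones. Neither complexity bound needs automata, and the translation from automata to formulas now has polynomial DAG size.
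\end{abstract}

\section{Introduction}

A translation into automata is the usual way to decide a temporal logic, and a translation back shows exactly what the logic can say. For real time, such exact matches are scarce. Metric Temporal Logic \cite{Koy90} attaches time intervals to until and since, and is undecidable \cite{AH93}. Forbidding singular intervals gives MITL, which is EXPSPACE-complete \cite{AFH96}. Without time, a useful restriction is to keep only the unary modalities $\F$ and $\Pa$. The resulting logic is NP-complete \cite{ON80,SC85,EVW02} and corresponds to partially ordered two-way deterministic automata \cite{STV01}.

Pandya and Shah \cite{PS12} carried this picture over to finite, strictly monotonic timed words, using the timed automata \po\ of \cite{PS10}. Their main theorem concerns two unary fragments of MITL, with constants in binary.
\begin{itemize}
\item The lower-bound fragment \Low\ and \po\ define the same languages. The number of states needed is linear in the formula (Theorems~\ref{th:toaut} and~\ref{th:tolog}).
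\item Satisfiability of \Low\ is NP-complete (Theorem~\ref{th:np}).
\item The fragment \Bnd\ embeds into \po\ at exponential cost, and its satisfiability is NEXPTIME-complete (Theorems~\ref{th:embed} and~\ref{th:nexp}).
\item \Bnd\ is strictly less expressive than \Low\ (Theorem~\ref{th:strict}).
\end{itemize}

The proof in \cite{PS12} goes through automata at every stage. Both upper bounds rely on the theorem of \cite{PS10} that non-emptiness of \po\ is in NP. The bounded fragment needs a second automaton construction, based on a four-case analysis of unit intervals and on closure sets of formula--interval pairs. The translation back to logic enumerates the paths of the automaton, and the separation uses a game theorem from \cite{PS11}. We know of no later proof; the subsequent accounts \cite{PS14,LP17} treat untimed logics.

We prove all four statements from two short lemmas, and the simplification has three sources.
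\begin{itemize}
\item Deleting all but one position per modality gives the NP bound directly. The bound of \cite{PS10} becomes a consequence.
\item A single equivalence (Lemma~\ref{lem:window}) rewrites the bounded fragment inside the lower-bound fragment. It replaces the second automaton construction and the closure sets.
\item The translation from automata handles each state once, with one rule for all guards. It needs no normal form for automata, and its output has polynomial DAG size, whereas the bound in \cite{PS12} is exponential.
\end{itemize}
We use two outside facts: linear programming is in polynomial time, and a standard tiling problem is NEXPTIME-hard. The ideas taken from earlier work are listed in Section~\ref{sec:trans}.

\section{Unary MITL and its Fragments}

\begin{definition}[Timed words]
A timed word over a finite alphabet $\Sigma$ is a sequence $\rho=(\sigma_1,\tau_1)\cdots(\sigma_n,\tau_n)$ with $n\ge1$, $\sigma_i\in\Sigma$ and real time stamps $0=\tau_1<\dots<\tau_n$. We name each \emph{position} of $\rho$ by its time stamp.
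\end{definition}

Formulas are built from letters $a\in\Sigma$ with Boolean connectives and modalities. The formula $a$ holds at the positions that carry $a$. For $J\subseteq\mathbb R$, put
\[
\rho,t\models\Diamond_J\phi\quad\text{iff}\quad \rho,s\models\phi\ \text{ for some position $s$ with } s-t\in J .
\]
If $I$ is an interval with end points in $\mathbb N\cup\{\infty\}$, the usual strict future and past modalities are $\F_I=\Diamond_{I\setminus\{0\}}$ and $\Pa_I=\Diamond_{-(I\setminus\{0\})}$. The language of $\Phi$ consists of the words $\rho$ with $\rho,0\models\Phi$.

A \emph{ray} is an open or closed half-line of $\mathbb R$ that has an integer end point and does not contain $0$. It is a \emph{future} ray if it is unbounded above, and a \emph{past} ray otherwise. Below, angle brackets stand for either kind of end.
\begin{itemize}
\item \Low\ allows the intervals $\langle l,\infty)$. Its modalities are exactly the $\Diamond_H$ with $H$ a ray.
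\item \Bnd\ allows the intervals $\langle l,u\rangle$ with $l<u<\infty$. Its modalities are the $\Diamond_{H\setminus H'}$, where $H\supset H'$ are rays with distinct end points.
\end{itemize}
We write $\F$ and $\Pa$ when $I=(0,\infty)$, and abbreviate
\[
\E\phi=\Pa\phi\vee\phi\vee\F\phi,\qquad
\first(\phi)=\phi\wedge\neg\Pa\phi,\qquad
\last(\phi)=\phi\wedge\neg\F\phi .
\]
Thus $\E\phi$ says that $\phi$ holds somewhere.

\paragraph{Size of formulas.}
As in \cite{PS12}, formulas are stored as DAGs with binary constants. We write $|\Phi|$ for the size of this representation. A \emph{modal subformula} is one of the form $\Diamond_J\phi$.

\subsection{\po}

These automata read the tape $(\triangleright,0)\,\rho\,(\triangleleft,\tau_n)$. Their clocks store time stamps, and $T$ denotes the time stamp under the head. A \emph{guard} is a Boolean combination, stored as a DAG, of tests $x-T\in H$ with $x$ a clock and $H$ a ray.

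\begin{definition}[\po]
A \po\ has finitely many clocks and states, including an initial state $q_0$ and two terminal states $\mathit{acc}$ and $\mathit{rej}$. Each non-terminal state is \emph{right-moving} or \emph{left-moving}. An \emph{edge} $e$ has a non-terminal source, a target, a symbol $a_e\in\Sigma\cup\{\triangleright,\triangleleft\}$, a guard $g_e$ and a set of clocks to reset. It is \emph{enabled} when the head reads $a_e$ and $g_e$ is true. We require the following.
\begin{itemize}
\item The edges form an acyclic graph, and none enters $q_0$.
\item Two edges with the same source and symbol are never enabled together.
\item In a right-moving state some edge is always enabled on $\triangleleft$, and no edge on $\triangleleft$ has a right-moving target. The mirror condition holds for $\triangleright$.
\end{itemize}
\end{definition}

\begin{definition}[Run]
The run starts in $q_0$ on the first letter of $\rho$, with all clocks $0$. If an edge from the current state is enabled, it is taken, and the clocks it resets receive the value $T$. Otherwise the state and clocks stay as they are. The run stops if the resulting state is terminal, and otherwise the head moves one cell in that state's direction. The word is accepted if the run reaches $\mathit{acc}$.
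\end{definition}

A right-moving state never reads $\triangleright$ and a left-moving state never reads $\triangleleft$, so we omit such edges.

\begin{remark}
In \cite{PS12}, guards are defined as conjunctions of comparisons of $x-T$ or $T-x$ with constants, although the constructions there also use Boolean combinations. The choice does not affect the languages or the number of states. Each comparison is a Boolean combination of our tests. For instance, $x-T=1$ says that $x-T$ lies in $[1,\infty)$ but not in $(1,\infty)$. Conversely, cut the range of each $x-T$ at $0$ and at the end points used in a given guard. The guard is a disjoint union of products of the resulting points and open intervals. Each product is a conjunction of comparisons and can be given its own edge.
\end{remark}

\section{Between \Low\ and \po}\label{sec:trans}

\paragraph{The witness of a modality.}
Fix a word $\rho$ and a formula $\psi=\Diamond_H\phi$ with $H$ a ray. The \emph{witness} $w(\psi)$ is the following position. For a future ray, it is the last position satisfying $\phi$, or $0$ if there is none. For a past ray, it is the first position satisfying $\phi$, or $\tau_n$ if there is none.

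\begin{lemma}\label{lem:witness}
For every position $t$, we have $\rho,t\models\psi$ iff $w(\psi)-t\in H$.
\end{lemma}
\begin{proof}
A future ray is upward closed. So if some $\phi$-position $s$ has $s-t\in H$, then the last one does. If $\phi$ holds nowhere, both sides are false, because $H$ contains only positive numbers. Past rays are symmetric. \qed
\end{proof}

So a modality behaves like a test on a clock that stores its witness. Conversely, if $\theta$ holds exactly at the position stored in a clock $x$, then the test $x-T\in H$ is the formula $\Diamond_H\theta$. These two readings give the two translations.

The following ideas come from earlier work.
\begin{enumerate}
\item[(i)] Lemma~\ref{lem:witness} is from \cite{PS12}, and \cite{PS14} uses its untimed form. Theorem~\ref{th:toaut} is the construction of \cite{PS12} without its normal form and initial pass.
\item[(ii)] Describing the unique position where a deterministic step happens is the method of \cite{PS11,PS12}. We apply it to edges instead of paths.
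\item[(iii)] Restricting a bounded formula to a time horizon, and keeping the first and last occurrences in each unit interval, are also used in \cite{PS12}, following \cite{BMOW08,MNP06}. We express this inside the logic.
\item[(iv)] Shrinking a model to its extreme witnesses is classical in untimed logic \cite{ON80,SC85}; see also \cite{LP17}. Our tiling reduction is a trimmed form of the one in \cite{PS12}.
\end{enumerate}

\subsection{From \Low\ to \po}

\begin{theorem}\label{th:toaut}
Every \Low\ formula $\Phi$ with $m$ modal subformulas has an equivalent \po\ with $m$ clocks and at most $4m+3$ states, computable in polynomial time.
\end{theorem}
\begin{proof}
List the modal subformulas $\psi_i=\Diamond_{H_i}\phi_i$, inner ones first. The automaton stores $w(\psi_i)$ in a clock $x_i$, for $i=1,\dots,m$ in turn. For a subformula $\phi$ and a letter $a$, form the guard $g(\phi,a)$ as follows. Replace each outermost modal subformula $\psi_j$ of $\phi$ by $x_j-T\in H_j$, and each remaining letter by its truth value at $a$. Once those clocks are set, Lemma~\ref{lem:witness} shows that $g(\phi,a)$ is true at a position carrying $a$ iff $\phi$ holds there.

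We chain states so that all edges of one state lead to the next. Write $\rightarrow$ for a right-moving state whose only edge reads $\triangleleft$, with guard true. The state $\rightarrow_i$ has in addition an edge with symbol $a$ and guard $g(\phi_i,a)$ for each $a\in\Sigma$, and all its edges reset $x_i$. Define $\leftarrow$ and $\leftarrow_i$ symmetrically. The block of states for $\psi_i$ is
\[
\rightarrow_i,\ \leftarrow\quad\text{if $H_i$ is a past ray},\qquad\quad
\rightarrow,\ \leftarrow_i,\ \rightarrow,\ \leftarrow\quad\text{if $H_i$ is a future ray}.
\]
Started on the first letter, the block sets $x_i$ to $w(\psi_i)$, and the next block again starts on the first letter. If $\phi_i$ holds nowhere, the end marker supplies the default witness. After the last block, a right-moving state accepts on $a$ under $g(\Phi,a)$, and rejects in all other cases. Directions alternate along the chain, so the condition on end markers holds. \qed
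\end{proof}

\subsection{From \po\ to \Low}

\begin{theorem}\label{th:tolog}
Every \po\ has an equivalent \Low\ formula, computable as a DAG in polynomial time.
\end{theorem}
\begin{proof}
The run stays in each state at most once, and the clocks are constant during that stay. Every time stamp on the tape, including those of the markers, is a position of $\rho$. We construct formulas with the following meanings, for states $q$, clocks $x$ and edges $e$.
\begin{itemize}
\item $V_q$ holds everywhere if the run visits $q$.
\item $C_{q,x}$ holds exactly at the position stored in $x$ during the stay in $q$.
\item $A_q$ holds exactly at the positions of $\rho$ that the head would read in $q$ if it kept going to the end marker.
\item $D_e$ holds exactly at the position equal to the value of $T$ when $e$ is taken.
\end{itemize}
Each formula is to hold nowhere if its state is not visited or its edge is not taken. Terminal states need only $V_q$. The required formula is $V_{\mathit{acc}}$.

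We process the states in topological order. We describe a right-moving state $q$. For a left-moving one, replace $\Pa$ by $\F$ and exchange $\first$ with $\last$ in the two displays below.

\smallskip\noindent\emph{Entering $q$.}
For the initial state, put $V_{q_0}=\top$ and $C_{q_0,x}=\first(\top)$. Let $A_{q_0}$ be $\top$ if $q_0$ is right-moving, and $\first(\top)$ otherwise. For $q\neq q_0$, let $d$ range over the edges into $q$, and let $p(d)$ be the source of $d$:
\begin{align*}
V_q&=\bigvee_d \E D_d,\\
C_{q,x}&=\bigvee_{d\text{ resets }x}D_d\ \vee\bigvee_{d\text{ does not reset }x}\bigl(\E D_d\wedge C_{p(d),x}\bigr),\\
A_q&=\bigvee_{a_d\in\Sigma}\Pa D_d\ \vee\bigvee_{a_d\notin\Sigma}\E D_d .
\end{align*}
At most one edge $d$ is taken, and the disjuncts of the other edges hold nowhere. This gives the meanings of $V_q$ and $C_{q,x}$. If $d$ reads a letter, the positions ahead of the head are those strictly after that letter. If $d$ reads a marker, the marker is $\triangleright$ and all positions lie ahead. This gives the meaning of $A_q$.

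\smallskip\noindent\emph{Leaving $q$.}
Let $e$ range over the edges from $q$. Obtain $\hat g_e$ from $g_e$ by replacing each test $x-T\in H$ by $\Diamond_HC_{q,x}$. If $q$ is visited, then $C_{q,x}$ holds at exactly one position, so $\hat g_e$ and $g_e$ agree at every position. Put
\begin{align*}
B_q&=A_q\wedge\bigvee_{a_e\in\Sigma}(a_e\wedge\hat g_e),\\
D_e&=\begin{cases}
\first(B_q)\wedge a_e\wedge\hat g_e&\text{if }a_e\in\Sigma,\\
V_q\wedge\neg\E B_q\wedge\last(\top)\wedge\hat g_e&\text{otherwise.}
\end{cases}
\end{align*}
The formula $B_q$ marks the positions ahead at which some edge is enabled. The run leaves $q$ at the first of them, or on $\triangleleft$ at time $\tau_n$ if there is none. In both cases it takes the unique enabled edge, which is what $D_e$ says. If $q$ is not visited, then $A_q$ and $V_q$ hold nowhere, and so does $D_e$.

Besides one copy of each guard, the DAG has a bounded number of nodes for each state, edge, state--clock pair and edge--clock pair. \qed
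\end{proof}

\section{Embedding \Bnd\ into \Low}

Every word has a position at time $0$. Hence the formulas
\[
W_0=\neg\Pa_{[1,\infty)}\top,\qquad W_k=\Pa_{[k,\infty)}\top\wedge\neg\Pa_{[k+1,\infty)}\top\quad(k\ge1)
\]
define the unit windows: $W_k$ holds exactly at the positions in $[k,k+1)$. A window is too short to reach across a non-singular interval, so the two bounds of the interval can be checked separately.

\begin{lemma}\label{lem:window}
Let $H\supset H'$ be future rays with end points $l<u$, and let $\theta=\phi\wedge W_k$. At every position,
\[
\Diamond_{H\setminus H'}\,\theta\quad\text{is equivalent to}\quad \Diamond_H\theta\wedge\neg\Diamond_{H'}\first(\theta).
\]
For past rays, the same holds with $\last$ in place of $\first$.
\end{lemma}
\begin{proof}
If $\theta$ holds nowhere, both sides are false. Otherwise, let $f$ and $g$ be its first and last positions. At a position $t$, the right side says that $g-t\in H$ and $f-t\notin H'$. The left side implies this, since every $\theta$-position lies between $f$ and $g$.

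Suppose the right side holds and the left side fails. Then neither $f-t$ nor $g-t$ is in $H\setminus H'$, so $f-t\notin H$ and $g-t\in H'$. Hence $g-f\ge u-l\ge1$, which is impossible inside $[k,k+1)$. Past rays are symmetric. \qed
\end{proof}

The \emph{horizon} $K$ of a bounded formula $\Phi$ is the sum of the upper bounds $u$ over its modal subformulas. It is at most exponential in $|\Phi|$. Let $\rho^-$ be $\rho$ with all positions at or after $K+1$ deleted. A chain of nested modalities of $\Phi$ travels a distance of at most $K$, so
\begin{equation}\label{eq:horizon}
\rho,0\models\Phi\quad\text{iff}\quad\rho^-,0\models\Phi .
\end{equation}

\begin{theorem}\label{th:embed}
Let $\Phi$ be a \Bnd\ formula with $m\ge1$ modal subformulas and horizon $K$. An equivalent \Low\ formula with $O(mK)$ modal subformulas can be computed in time polynomial in $|\Phi|+K$. Hence $\Phi$ has an equivalent \po\ with $O(mK)$ states.
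\end{theorem}
\begin{proof}
Let $\phi\mapsto\phi^*$ fix letters, commute with Boolean connectives, and satisfy
\[
(\Diamond_J\phi)^*=\bigvee_{k=0}^{K}\Diamond_J(\phi^*\wedge W_k),
\]
with each disjunct rewritten by Lemma~\ref{lem:window}. The disjunction merely restricts $\Diamond_J$ to the positions of $\rho^-$. By induction, $\rho,t\models\phi^*$ iff $\rho^-,t\models\phi$, for every position $t$ of $\rho^-$. By~\eqref{eq:horizon}, $\Phi^*$ and $\Phi$ have the same language. Since $\phi^*$ is shared among the disjuncts, each modal subformula contributes $O(K)$ nodes. Theorem~\ref{th:toaut} gives the automaton. \qed
\end{proof}

\section{Decision Complexities}

\begin{lemma}\label{lem:small}
Let $\Phi$ be a \Low\ formula with $m$ modal subformulas. Every model $\rho$ of $\Phi$ has a subword with at most $m+1$ positions that is also a model.
\end{lemma}
\begin{proof}
Keep position $0$ and the $m$ witnesses, with their time stamps, and call the result $\rho'$. We show by induction that each subformula has the same truth value in $\rho$ and $\rho'$ at every kept position $t$. Only the case $\psi=\Diamond_H\phi$ needs an argument. If $\psi$ holds at $t$ in $\rho'$, the same $\phi$-position serves in $\rho$. If it holds at $t$ in $\rho$, then $w(\psi)$ satisfies $\phi$ and $w(\psi)-t\in H$ by Lemma~\ref{lem:witness}, and this position was kept. \qed
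\end{proof}

\begin{theorem}\label{th:np}
Satisfiability of \Low\ is NP-complete.
\end{theorem}
\begin{proof}
Guess a length $n\le m+1$ and letters $\sigma_1,\dots,\sigma_n$. For all $i,j$ and each ray $H$ in $\Phi$, guess whether $\tau_j-\tau_i\in H$. These data determine the truth of every subformula at every position, and we check bottom-up that $\Phi$ holds at the first.

Each guessed answer is one linear inequality in the unknown time stamps. It remains to check that these inequalities, together with $0=\tau_1<\dots<\tau_n$, have a solution. This takes polynomial time by linear programming \cite{Sch86}: give all strict inequalities a common slack $\varepsilon\le1$, and test whether its maximum is positive. By Lemma~\ref{lem:small}, some guess succeeds iff $\Phi$ is satisfiable.

For hardness, take a propositional formula in $p_1,\dots,p_r$ and replace each $p_k$ by $\E W_k$. Every truth assignment is realised by the word with position $0$ and a position $k$ for each true $p_k$. \qed
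\end{proof}

\paragraph{A NEXPTIME-hard tiling problem.}
An instance consists of a finite set $X$, relations $M_h,M_v\subseteq X^2$, and tiles $t_0,\dots,t_{n-1}\in X$ with $n\ge1$. Put $N=2^n$. The question is whether an $N\times N$ square can be filled with elements of $X$ so that the first row begins with $t_0,\dots,t_{n-1}$, horizontally adjacent pairs lie in $M_h$, and vertically adjacent pairs lie in $M_v$. This problem is NEXPTIME-hard \cite{Fur84,vEB97}.

\begin{theorem}\label{th:nexp}
Satisfiability of \Bnd\ is NEXPTIME-complete. Hardness holds even without past modalities.
\end{theorem}
\begin{proof}
Membership follows from Theorems~\ref{th:embed} and~\ref{th:np}.

For hardness, write the rows of a tiling one after another at the times $0,1,\dots,Z$, where $Z=N(N+1)-1$, and end each row with a new letter $\#$. Let $\mathsf S_0\phi=\phi$, and for $k\ge1$ let $\mathsf S_k\phi=\F_{(k-1,k]}\phi$ and $\mathsf G_k\phi=\phi\wedge\neg\F_{(0,k]}\neg\phi$. Take the conjunction of
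\begin{align}
&\mathsf G_{Z-1}\bigl(\mathsf S_1\top\wedge\neg\F_{(0,1)}\top\bigr),\label{eq:grid}\\
&\mathsf G_{N-1}\neg\#\ \wedge\ \mathsf S_N\#\ \wedge\ \textstyle\bigwedge_{i<n}\mathsf S_it_i,\label{eq:row}\\
&\mathsf G_{Z-N-1}\textstyle\bigvee_{(a,b)\in M_v\cup\{(\#,\#)\}}(a\wedge\mathsf S_{N+1}b),\label{eq:vert}\\
&\mathsf G_{Z-1}\textstyle\bigwedge_{(a,b)\in X^2\setminus M_h}\neg(a\wedge\mathsf S_1b).\label{eq:hor}
\end{align}
By~\eqref{eq:grid}, the positions in $[0,Z]$ are exactly the integers, so within this range $\mathsf S_k$ means ``$k$ steps later''. Formula~\eqref{eq:row} fixes the length and the beginning of the first row. Formula~\eqref{eq:vert} repeats the separator with period $N+1$ and enforces $M_v$, and~\eqref{eq:hor} enforces $M_h$. So every model encodes a tiling, and the encoding of every tiling is a model. The constants have $O(n)$ bits, so the reduction is polynomial. \qed
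\end{proof}

\section{Expressiveness of the Fragments}

\begin{theorem}\label{th:strict}
\Bnd\ is strictly less expressive than \Low.
\end{theorem}
\begin{proof}
The inclusion is Theorem~\ref{th:embed}. The formula $\F\top$ distinguishes the word $(a,0)$ from $(a,0)(a,K+1)$. By~\eqref{eq:horizon}, no bounded formula of horizon $K$ does. \qed
\end{proof}

A further separation from \cite{PS12} follows at once from Lemma~\ref{lem:small}.

\begin{corollary}
Allowing the intervals $[0,u\rangle$ in addition to $\langle l,\infty)$ strictly increases the expressive power of \Low.
\end{corollary}
\begin{proof}
The formula $\neg\E(a\wedge\neg\F_{[0,1]}\top)$ holds on $(a,0)(a,1)\cdots(a,m)(b,m+1)$, and on no proper subword that contains position $0$. This word has $m+2$ positions, so no \Low\ formula with $m$ modal subformulas is equivalent. \qed
\end{proof}

\section{Discussion}

\begin{itemize}
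\item Both complexity bounds come from one count. A lower-bound modality needs one witness. A bounded modality needs a few witnesses in each unit window, and binary constants allow exponentially many windows.
\item Non-punctuality is used only in the inequality $u-l\ge1$ of Lemma~\ref{lem:window}. Punctual guards cause no difficulty in Theorem~\ref{th:tolog}, because a clock refers to a single position.
\item Theorems~\ref{th:tolog} and~\ref{th:np} show that non-emptiness of \po\ is in NP, even with Boolean guards. This recovers the upper bound of \cite{PS10}. The sharing of subformulas matters here: written as a tree, the formula of Theorem~\ref{th:tolog} can be exponentially large.
\item The paper \cite{PS12} also has side results on other fragments: two further hardness bounds, and the separation of one-sided intervals from full unary MITL. We have not revisited these.
\end{itemize}

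\end{document}
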